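\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Stability of periodic sine-Gordon waves]{A stability criterion for arbitrary periodic sine-Gordon waves via Hankel determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hankel determinant, sine-Gordon equation, Lax spectrum, conserved integrals, subharmonic stability}
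\subjclass[2020]{37K45, 35B35, 34L40, 44A60}

\begin{abstract}
We show that a smooth, spatially periodic solution of the sine-Gordon equation, other than the vacuum, has real Lax spectrum exactly when the Hankel determinants of its conserved integrals are positive. This criterion decides stability under subharmonic perturbations without any finite-gap assumption. If all the determinants are positive, the solution is nonlinearly stable, up to isospectral deformation, for every multiple of its period. Otherwise it is exponentially unstable for every sufficiently large multiple. We also find the exact number of unstable linear modes for all but countably many Floquet multipliers.
\end{abstract}

\maketitle

\section{Introduction}

The sine-Gordon equation
\begin{equation}
 u_{tt}-u_{xx}+\sin u=0
\label{eq:sg}
\end{equation}
is a standard model of Josephson junctions, chains of pendula, and crystal dislocations. It was also one of the first equations integrated by means of a Lax pair, and large families of its spatially periodic solutions can be written down explicitly. Much less is known about which periodic solutions withstand subharmonic perturbations, that is, perturbations whose period is a multiple of their own.

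For travelling waves, the question goes back to Scott~\cite{scott}, who asserted that only the subluminal rotational waves are stable. A correct proof, at the level of spectral stability, is due to Jones, Marangell, Miller, and Plaza~\cite{jmmp}; see also Deconinck, McGill, and Segal~\cite{dms}. Forest and McLaughlin~\cite{fm83} studied modulations of waves with several phases. Ercolani, Forest, and McLaughlin decided the modulational stability of two-phase waves~\cite{efm84}, and associated instabilities and homoclinic orbits with non-real double points of the Lax spectrum~\cite{efm90}. To our knowledge, the problem has remained open for a general periodic solution, which has infinitely many phases.

In this article, we solve the problem for every smooth periodic solution. The answer is expressed by determinants of explicit integrals of the initial data, so no spectral problem enters its statement. The proof has two parts. In the first, we write the conserved integrals as power sums over the Lax spectrum, and show that the spectrum is real if and only if their Hankel determinants are positive. In the second, we show that a real spectrum implies nonlinear stability, while each non-real arc of the spectrum produces exponential growth.

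The methods used for one or two phases rely on a time-independent linearization or on explicit Abelian integrals, and neither is available here. In particular, it is not clear a priori that growth rates exist, or that they are non-zero at non-real spectral points. The completeness of the squared eigenfunctions is a further issue, which Upsal and Deconinck~\cite{ud} point out even for stationary periodic solutions.

Theorems~\ref{thm:hankel}, \ref{thm:count}, and~\ref{thm:stab} contain our main results. Section~\ref{sec:lax} collects the facts about the Lax pair that we need and represents the conserved integrals as power sums.

Section~\ref{sec:hankel} is devoted to the determinant criterion. As a corollary, we obtain simple necessary conditions for the reality of the spectrum.

In Section~\ref{sec:stab}, we count the unstable modes of the linearized equation and apply the criterion to nonlinear stability.

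\section{The Lax spectrum and the associated power sums}\label{sec:lax}

By a \emph{wave} of period $L>0$, we mean a real $C^{\infty}$ solution $u$ of~\eqref{eq:sg} on $\R^{2}$ such that $e^{\ii u}$ is $L$-periodic in $x$. We regard $u$ modulo $2\pi$ and call $u=0$ the \emph{vacuum}. A \emph{state} of period $L$ is a pair $(u,u_{t})\in H^{1}_{\rm loc}\times L^{2}_{\rm loc}$ of real functions of $x$ such that $e^{\ii u}$ and $u_{t}$ are $L$-periodic. Throughout, $\N=\{1,2,\dots\}$ and $\N_{0}=\N\cup\{0\}$.

Put
\[
 \sigma:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad S:=e^{uJ}\sigma,\quad w:=u_{x}+u_{t}.
\]
Equation~\eqref{eq:sg} is the compatibility condition of the Lax pair \cite{akns,ft,fm82}
\begin{equation}
 \psi_{x}=U\psi,\qquad \psi_{t}=V\psi,
\label{eq:lax}
\end{equation}
where
\[
 U:=\tfrac14\left(k\sigma+wJ+k^{-1}S\right),\quad V:=\tfrac14\left(k\sigma+wJ-k^{-1}S\right),\quad k\in\C\setminus\{0\}.
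\]
Let $T(x,y)$ be the transfer matrix of the first equation and $M(x):=T(x+L,x)$ the monodromy matrix. The discriminant $\Delta(k):=\tr M(x)$ is holomorphic in $k$ and independent of $x$ and $t$. These objects are defined for any state as well.

One has $U(\bar k)=\overline{U(k)}$ and $U(-k)=JU(k)J^{-1}$, and the same holds for $V$. Hence $\Delta$ is even and real on both axes. For imaginary $k$, the matrices $U$ and $V$ are skew-Hermitian, so $\Delta(k)\in[-2,2]$. In general, their Hermitian parts have norm at most $|\Re(k+k^{-1})|/4$, which gives
\begin{equation}
 \|T(x,y)\|\leq\exp\left(\tfrac14|x-y|\,|\Re(k+k^{-1})|\right).
\label{eq:bound}
\end{equation}
The \emph{Lax spectrum} $\Delta^{-1}([-2,2])$ consists of the punctured imaginary axis, the set
\[
 \Sigma:=\{k \mid \Re k>0,\ \Delta(k)\in[-2,2]\},
\]
and $-\Sigma$. We call it \emph{real} if it is real in the variable $k^{2}$, that is, if $\Sigma\subset\R$.

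The substitution $\psi=e^{uJ/2}\hat\psi$ turns the first equation in~\eqref{eq:lax} into that of the \emph{dual} wave $\hat u(x,t):=-u(x,-t)$, with $1/k$ in place of $k$. Therefore
\begin{equation}
 \Delta(k)=(-1)^{q}\hat\Delta(1/k),\qquad q:=\frac{u(x+L,t)-u(x,t)}{2\pi},
\label{eq:dual}
\end{equation}
and each statement about $k\to\infty$ has a counterpart for $k\to0$. The integer $q$ is the topological charge.

The Volterra equation for $T$ yields the standard asymptotics
\begin{equation}
 e^{-kd/4}\,T(y+d,y)=\diag\left(1,e^{-kd/2}\right)+o(1),\quad k\to\infty,\ \Re k\geq0,
\label{eq:asym}
\end{equation}
uniformly in $y$ and for bounded $d\geq0$. This holds for every state, and the error is $O(1/|k|)$ for a smooth one. For a wave, it follows that
\begin{equation}
 \Delta(k)=2\cosh(kL/4)+O\left(|k|^{-1}e^{L|\Re k|/4}\right),\quad k\to\infty.
\label{eq:asymD}
\end{equation}
We fix $R>1$ so large that, for $\Re k\geq R$, one has $\Delta=2\cosh p$ with a holomorphic function $p(k)=kL/4+O(1/|k|)$ satisfying $\Re p>0$ and $\Re p'>0$, and so that the same is true for $\hat\Delta$. Then $p$ is univalent, $\Im p$ has the sign of $\Im k$, and the image of $p$ contains a right half-plane. On $\Sigma$, both $\Re k$ and $\Re k^{-1}$ are less than $R$.

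For large real $k$, let $\psi$ be the solution with $\psi(x+L)=e^{p}\psi(x)$. The ratio $r:=\psi_{2}/\psi_{1}$ is $L$-periodic, tends to zero uniformly as $k\to+\infty$, and satisfies
\begin{equation}
\begin{gathered}
 4r_{x}+2kr=w(1+r^{2})+k^{-1}\left((1-r^{2})\sin u-2r\cos u\right),\\
 p=\frac14\int_{0}^{L}\left(k-wr+k^{-1}(\cos u+r\sin u)\right)dx.
\end{gathered}
\label{eq:riccati}
\end{equation}
Solving the first equation recursively in powers of $1/k$ produces the classical conserved integrals~\cite{ft}. Only odd powers appear in the expansion of $p$, and we normalize the integrals $s_{j}$ by
\begin{equation}
 p(k)\sim\frac L4\left(k+\frac1k\right)-\sum_{j=1}^{\infty}\frac{s_{j}}{(2j-1)k^{2j-1}},\quad k\to+\infty.
\label{eq:expansion}
\end{equation}
In addition, $s_{0}$ denotes the integral $s_{1}$ of the dual wave. The first three are
\begin{align*}
 s_{0}&=\frac18\int_{0}^{L}\left((u_{t}-u_{x})^{2}+2-2\cos u\right)dx,\\
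 s_{1}&=\frac18\int_{0}^{L}\left((u_{t}+u_{x})^{2}+2-2\cos u\right)dx,\\
 s_{2}&=\frac{3}{32}\int_{0}^{L}\left(w^{4}-4w^{2}\cos u-4(2w_{x}-\sin u)^{2}\right)dx.
\end{align*}
The energy and the momentum per period are $\mathcal{E}=2(s_{0}+s_{1})$ and $\mathcal{P}=2(s_{1}-s_{0})$.

For an arbitrary state, \eqref{eq:riccati} still shows that $2kr\to w$ in $L^{2}(0,L)$. So~\eqref{eq:expansion} remains valid up to an error $o(1/k)$. Together with~\eqref{eq:dual}, this shows that \emph{the energy of a state is determined by its discriminant}.

Let $\gamma(k)$ be the logarithm of the spectral radius of $M$, that is, the Green function of $\C\setminus[-2,2]$ evaluated at $\Delta(k)$. It is continuous and subharmonic, and it vanishes exactly on the Lax spectrum. Its Riesz measure $\nu$ in the right half-plane is the pull-back of the arcsine law. Thus $\nu$ has support $\Sigma$, has no atoms, and equals $|d\theta|/\pi$ on the arcs $\Delta=2\cos\theta$.

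The following identity rests on a formula of Thouless type~\cite{thouless}. For Hill's operator, an analogous representation of the quasi-momentum appears in~\cite{mo}.

\begin{prop}\label{prop:sums}
For every wave and every $j\in\N_{0}$, one has
\begin{equation}
 s_{j}=2\int_{\Sigma}\Re\left(z^{2j-1}\right)d\nu(z).
\label{eq:sums}
\end{equation}
\end{prop}

\begin{proof}
By~\eqref{eq:bound}, the function $G(k):=\frac L4\Re(k+k^{-1})-\gamma(k)$ is non-negative and superharmonic for $\Re k>0$. Its greatest harmonic minorant lies between $0$ and $\frac L4\Re(k+k^{-1})$, so it is a linear combination of $\Re k$ and $\Re k^{-1}$. Since $G$ tends to zero at both ends of the positive axis, this minorant vanishes. The Riesz decomposition therefore reads
\[
 G(k)=\int_{\Sigma}\log\left|\frac{k+\bar z}{k-z}\right|d\nu(z).
\]
Define a positive measure $\tilde\nu$ on the strip $|\Re\zeta|\leq R$ by
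\[
 \int f\,d\tilde\nu:=\int_{\Sigma}\int_{-\Re z}^{\Re z}f(s+\ii\Im z)\,ds\,d\nu(z).
\]
It is invariant under conjugation, and for real $k\geq4R$ one gets
\begin{equation}
 kG(k)=\int\frac{k^{2}}{k^{2}-\zeta^{2}}\,d\tilde\nu(\zeta).
\label{eq:cauchy}
\end{equation}
The integrand has modulus at most $2$ and argument between $-\pi/6$ and $\pi/6$. In particular, $\tilde\nu$ is finite on bounded sets.

We claim that $\zeta^{2j}$ is integrable, with integral $s_{j+1}/(2j+1)$, for all $j\in\N_{0}$. Assume this for all smaller indices. Then~\eqref{eq:expansion} and~\eqref{eq:cauchy} give
\[
 \lim_{k\to+\infty}\int\frac{k^{2}\zeta^{2j}}{k^{2}-\zeta^{2}}\,d\tilde\nu(\zeta)=\frac{s_{j+1}}{2j+1}.
\]
Outside a bounded part of the strip, which does not depend on $k$, the real part of $(-1)^{j}$ times the integrand is at least half of its modulus. Fatou's lemma gives the integrability, and dominated convergence gives the value.

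Integration in $s$ now yields~\eqref{eq:sums} for $j\geq1$. The case $j=0$ is the case $j=1$ for the dual wave.
\end{proof}

\section{Hankel determinants}\label{sec:hankel}

To a wave $u$ we assign the matrices
\[
 H_{n}^{(\ell)}:=\begin{pmatrix}
 s_{\ell}&s_{\ell+1}&\dots&s_{\ell+n-1}\\
 s_{\ell+1}&s_{\ell+2}&\dots&s_{\ell+n}\\
 \vdots&\vdots&\ddots&\vdots\\
 s_{\ell+n-1}&s_{\ell+n}&\dots&s_{\ell+2n-2}
 \end{pmatrix},\quad n\in\N,\ \ell\in\{0,1\}.
\]
By the theorem of Stieltjes~\cite{st}, all their determinants are positive if and only if $s_{j}=\int E^{j}d\mu(E)$, $j\in\N_{0}$, for a positive measure $\mu$ on $[0,\infty)$ with infinite support.

We need a description of $\Sigma$ near infinity. Let $B_{n}$ be the disc with centre $k_{n}:=4\pi\ii n/L$ and radius $\pi/L$. By~\eqref{eq:asymD}, a point $k\in\Sigma$ of large modulus is close to the imaginary axis. It must lie in some $B_{n}$. Otherwise $\Delta$ would be injective on a disc containing $k$ and $-\bar k$, although $\Delta(-\bar k)=\overline{\Delta(k)}=\Delta(k)$.

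For large $n$, the function $\Delta$ has a single critical point in $B_{n}$, which is imaginary by symmetry. Consequently,
\[
 (-1)^{n}\Delta=2-h_{n}^{2}+\omega_{n}^{2}\quad\mbox{on } B_{n},\qquad h_{n}\geq0,\quad h_{n}^{2}=O(1/n).
\]
Here $\omega_{n}$ is conformal and maps imaginary points to imaginary points, and $\omega_{n}(k_{n}+\zeta)$ tends to $2\sinh(\zeta L/8)$ uniformly, together with its derivative. It follows that $\Sigma\cap B_{n}=\omega_{n}^{-1}((0,h_{n}])$. On this arc, $\Re z$ is comparable to $\omega_{n}(z)$, and the part where $\omega_{n}\geq h_{n}/2$ has $\nu$-measure comparable to $h_{n}$. So there are constants $c,C>0$, independent of $n$, such that
\begin{equation}
 \Re z\leq Ch_{n}\ \mbox{ on }\Sigma\cap B_{n}\quad\mbox{and}\quad\int_{\Sigma\cap B_{n}}\Re z\,d\nu(z)\geq ch_{n}^{2}.
\label{eq:spine}
\end{equation}

\begin{thm}\label{thm:hankel}
A wave other than the vacuum has real Lax spectrum if and only if
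\begin{equation}
 \det H_{n}^{(\ell)}>0\quad\mbox{for all } n\in\N \mbox{ and } \ell\in\{0,1\}.
\label{eq:positive}
\end{equation}
\end{thm}

\begin{proof}
Suppose that $\Sigma\subset\R$. Since $\mathcal{E}>0$, Proposition~\ref{prop:sums} shows that $\nu\neq0$, and a non-zero measure without atoms has infinite support. By~\eqref{eq:sums}, the numbers $s_{j}$ are the moments of the image of $2z^{-1}d\nu(z)$ under $z\mapsto z^{2}$. This proves~\eqref{eq:positive}.

Conversely, assume~\eqref{eq:positive} and let $\mu$ be the measure from the theorem of Stieltjes. In particular, $s_{j}>0$ for all $j$.

First, we show that $\Sigma$ is bounded. If it is not, there are arbitrarily large indices $m$ with $h_{m}=\max_{n\geq m}h_{n}>0$. Fix a small $\varepsilon>0$ and choose an even $j$ such that $l:=2j-1$ satisfies
\[
 \varepsilon m/h_{m}\leq l\leq2\varepsilon m/h_{m}.
\]
If $\alpha$ is the angle between $z\in\Sigma$ and the imaginary axis, then $\Re z=|z|\sin\alpha$ and $\Re(z^{l})=-|z|^{l}\sin l\alpha$. In the discs $B_{\pm n}$ with $n\geq m$, one has $l\alpha\leq\pi/2$ by~\eqref{eq:spine}, provided $\varepsilon$ is small. Hence $\Re(z^{l})\leq-|z|^{l-1}\Re z$ there. On the rest of $\Sigma$, one has $|z|\leq(4m-3)\pi/L$ and $\Re(z^{l})\leq l|z|^{l-1}\Re z$. Now~\eqref{eq:sums} and~\eqref{eq:spine} give
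\[
 \left(\frac{L}{(4m-1)\pi}\right)^{l-1}s_{j}\leq-2ch_{m}^{2}+s_{1}l\left(1-\frac1{2m}\right)^{l-1}.
\]
Since $m=O(h_{m}^{-2})$, the last term is $O\left(h_{m}^{-3}e^{-\varepsilon/(2h_{m})}\right)$. Thus $s_{j}<0$ for large $m$, which is a contradiction.

Let then $|z|\leq A$ on $\Sigma$. By~\eqref{eq:cauchy}, the expansion~\eqref{eq:expansion} converges to $p(k)$ for large real $k$. Moreover, $s_{j}\leq(2j-1)A^{2j-2}s_{1}$ for $j\geq1$, so $\supp\mu\subset[0,A^{2}]$. Let $\nu_{0}$ be the image of $\frac12\sqrt E\,d\mu(E)$ under $E\mapsto\sqrt E$. This is a finite measure on $(0,A]$ with $2\int\kappa^{2j-1}d\nu_{0}(\kappa)=s_{j}$ for $j\geq1$. Hence the function
\[
 P(k):=\frac L4\left(k+\frac1k\right)-\int\log\frac{k+\kappa}{k-\kappa}\,d\nu_{0}(\kappa),\quad\Re k>0,\ k\notin(0,A],
\]
equals $p(k)$ for large real $k$. By analytic continuation, $\Delta=2\cosh P$, and so $|\Re P|=\gamma$, wherever $P$ is defined.

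Next, we show that $\supp\nu_{0}\subset\Sigma$. If $\kappa>0$ is not in $\Sigma$, every branch of $\operatorname{arcosh}(\Delta/2)$ is holomorphic near $\kappa$ and has constant imaginary part on the real axis there. On the other hand, $\Im P(\kappa'+\ii0)=\pi\nu_{0}((\kappa',\infty))$ whenever $\kappa'>0$ is not an atom of $\nu_{0}$. So $\nu_{0}$ vanishes near $\kappa$. In particular, $\supp\nu_{0}$ is a compact subset of $(0,\infty)$.

Finally, $\Re P$ extends to a harmonic function on the connected set $\{\Re k>0\}\setminus\supp\nu_{0}$. As $|\Re P|=\gamma$, it tends to zero on $\supp\nu_{0}$ and on the punctured imaginary axis. Its lower limits at $0$ and $\infty$ are non-negative, because the real part of the integral tends to zero there. The minimum principle gives $\Re P>0$. Thus $\gamma>0$ at all non-real points of the right half-plane, which means that $\Sigma\subset\R$.
\end{proof}

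\begin{rem}
The idea of testing reality by Hankel determinants of power sums is due to Hermite for polynomials and to Grommer~\cite{grommer} for entire functions. Grommer's sums are Taylor coefficients at a regular point. The integrals $s_{j}$ come from an essential singularity, where the expansion~\eqref{eq:expansion} may diverge. This is why we first had to show that positivity forces its convergence.
\end{rem}

\begin{cor}\label{cor:real}
Suppose that~\eqref{eq:positive} holds. Then:
\begin{enumerate}[{\upshape i)}]
\item $\Delta$ has no critical value in $(-2,2)$, and $\Delta^{2}-4$ has only finitely many zeros of odd order. In other words, the wave is finite-gap.
\item $\mathcal{E}^{2}-\mathcal{P}^{2}>64$, and $\mathcal{E}^{2}-\mathcal{P}^{2}>256$ if the charge $q$ is even.
\end{enumerate}
\end{cor}

\begin{proof}
At a critical point with value in $(-2,2)$, two arcs of the Lax spectrum would cross. This is impossible, since the spectrum lies on the axes. Further, $\Sigma$ is compact, and $\Delta^{2}-4$ does not change sign on the imaginary axis. This proves (i).

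It follows that $\Sigma$ is a union of $n\geq1$ intervals, each mapped monotonically onto $[-2,2]$. Hence $\nu(\Sigma)=n$, and $n\equiv q\pmod 2$ by~\eqref{eq:dual}. By~\eqref{eq:sums} and the Cauchy--Schwarz inequality, $\mathcal{E}^{2}-\mathcal{P}^{2}=16s_{0}s_{1}>64n^{2}$.
\end{proof}

\section{An application to the stability of periodic waves}\label{sec:stab}

If $\psi$ solves~\eqref{eq:lax}, then $\phi:=\psi^{\top}\psi$ satisfies
\begin{equation}
 \phi_{x}+\phi_{t}=k\,\psi^{\top}\sigma\psi,\qquad\phi_{x}-\phi_{t}=k^{-1}\psi^{\top}S\psi.
\label{eq:square}
\end{equation}
One more differentiation gives the well-known fact~\cite{akns,dms} that $\phi$ solves the linearized equation
\begin{equation}
 \phi_{tt}-\phi_{xx}+\phi\cos u=0.
\label{eq:lin}
\end{equation}

Let $\mathcal{C}:=\{(k,\rho)\mid\rho+\rho^{-1}=\Delta(k),\ \rho\neq\pm1\}$. At each point of $\mathcal{C}$, the system~\eqref{eq:lax} has Bloch solutions $\psi^{\pm}$ with $\psi^{\pm}(x+L,t)=\rho^{\pm1}\psi^{\pm}(x,t)$ and $\det(\psi^{+},\psi^{-})=1$. The projection onto $\psi^{+}$ along $\psi^{-}$ is $\Pi=(M-\rho^{-1})/(\rho-\rho^{-1})$. By~\eqref{eq:bound},
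\begin{equation}
 1\leq|\psi^{+}||\psi^{-}|=\|\Pi\|\leq\frac{2e^{L|\Re(k+k^{-1})|/4}}{|\rho-\rho^{-1}|}\quad\mbox{for all } x,t.
\label{eq:angle}
\end{equation}

\begin{lem}\label{lem:rate}
The limit
\[
 v(k,\rho):=\lim_{t\to+\infty}t^{-1}\log|\psi^{+}(0,t)|
\]
exists and is a harmonic function on $\mathcal{C}$ with $v(\bar k,\bar\rho)=v(k,\rho)=-v(k,\rho^{-1})$. It does not vanish identically over any arc of $\Sigma\setminus\R$.
\end{lem}

\begin{proof}
Near a given point of $\mathcal{C}$, choose $\psi^{+}(0,0)$ holomorphic in $k$. By~\eqref{eq:angle} and Cauchy's estimate, the functions $k\mapsto\Pi(0,t)$ are equicontinuous. Let $e_{t}$ be the unit vector in the direction of $\psi^{+}(0,t)$ at the given point. Then $|e_{t}^{*}\psi^{+}(0,t)|\geq|\psi^{+}(0,t)|/2$ on a disc independent of $t$. So $t^{-1}\log|\psi^{+}(0,t)|$ differs by $O(1/t)$ from a harmonic function. It is also bounded for $t\geq1$, since the Hermitian part of $V$ is bounded.

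Every sequence of times tending to infinity therefore has a subsequence with a harmonic limit $v$ on $\mathcal{C}$. The symmetries of $v$ follow from those of~\eqref{eq:lax} and from~\eqref{eq:angle}.

The Hermitian parts of $U-V$ and $U+V$ have norms at most $1/(2|k|)$ and $|k|/2$. Comparing $\psi^{+}(0,t)$ with $\psi^{+}(\pm t,0)$ along the two characteristics, we obtain
\begin{equation}
 |v-\lambda|\leq\frac1{2|k|}\quad\mbox{and}\quad|v+\lambda|\leq\frac{|k|}2,\qquad\lambda:=L^{-1}\log|\rho|.
\label{eq:cone}
\end{equation}
If $v$ and $\tilde v$ are two such limits, then $|v-\tilde v|$ is a function of $k$ alone. It is subharmonic outside a discrete set and bounded by $\min(|k|,1/|k|)$, so it vanishes by the maximum principle. Hence the full limit exists.

Suppose now that $v=0$ over an arc of $\Sigma$ in the open first quadrant. On a subarc, the equation $\Delta(k(\zeta))=2\cosh\zeta$ defines a holomorphic function $k(\zeta)$ near a segment of $\ii(0,\pi)$. Choose a point $\ii\theta$ inside this segment such that the curve $2\cosh(s+\ii\theta)$, $s\in\R$, avoids the countably many critical values of $\Delta$. By~\eqref{eq:asymD} and~\eqref{eq:dual}, $\Delta$ has no finite limit along any path tending to $0$ or $\infty$. So $k(\zeta)$ continues analytically along the whole line $\R+\ii\theta$. It stays in the first quadrant, because $2\cosh(s+\ii\theta)$ is not real for $s\neq0$.

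The function $f(\zeta):=v(k(\zeta),e^{\zeta})$ is harmonic near this line and vanishes for imaginary $\zeta$. By the reflection principle,
\begin{equation}
 f(-\bar\zeta)=-f(\zeta).
\label{eq:reflect}
\end{equation}
At $k=k(s+\ii\theta)$, one has $|s|=\gamma(k)\leq\frac L4\Re(k+k^{-1})$. Hence, at each end of the line, either $\Re k\to\infty$ or $\Re k^{-1}\to\infty$. By~\eqref{eq:cone}, the quotient $Lf(s+\ii\theta)/s$ tends to $1$ in the first case and to $-1$ in the second. This quotient is even in $s$, so the same case occurs at both ends. We treat the first one. The second is analogous, with $1/k$ and $v+\lambda$ in place of $k$ and $v-\lambda$.

Regard $h:=v(k,e^{p})-\Re p/L$ as a harmonic function of $p$ in a right half-plane. Then $h(\bar p)=h(p)$, and $h(p)\to0$ as $|p|\to\infty$ by~\eqref{eq:cone}. For large $\Re\zeta$, one has
\[
 p(k(\zeta))=\zeta+2\pi\ii a\quad\mbox{and}\quad p(k(-\bar\zeta))=\bar\zeta+2\pi\ii b
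\]
with integers $a$ and $b$. Both numbers have positive imaginary part, so $a+b>0$. Now~\eqref{eq:reflect} reads $h(\zeta+2\pi\ii a)=h(\zeta-2\pi\ii b)$. Thus $h$ has the non-zero period $2\pi\ii(a+b)$, and therefore $h=0$.

By analytic continuation, $v=\lambda$ on all of $\mathcal{C}$. The second inequality in~\eqref{eq:cone} then gives $\gamma(k)\leq L|k|/4$, which is false for small $k>0$.
\end{proof}

For $\theta\in(0,\pi/2)$, let $\varkappa(\theta)$ be the number of zeros of $\Delta^{2}-4\cos^{2}\theta$ in the open first quadrant. It is finite, since $|\Delta|\to2$ on $\Sigma$ near $0$ and $\infty$. We call $\theta$ \emph{regular} if all zeros of this function are simple and $v\neq0$ over those in the open first quadrant. By Lemma~\ref{lem:rate}, all but countably many $\theta$ are regular. Under the condition~\eqref{eq:positive}, every $\theta$ is regular and $\varkappa(\theta)=0$.

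The next proof expands a solution of~\eqref{eq:lin} in squared Bloch solutions by contour integration. This method was used by Kaup~\cite{kaup} for decaying potentials and by Krichever~\cite{krichever} for finite-gap ones.

\begin{thm}\label{thm:count}
Let $\theta$ be regular. Among the smooth solutions of~\eqref{eq:lin} with $\phi(x+L,t)=e^{2\ii\theta}\phi(x,t)$, those that are bounded for $t\geq0$ form a subspace of codimension exactly $\varkappa(\theta)$. All the others grow exponentially.
\end{thm}

\begin{proof}
Given $\phi$ and $t$, consider the problem
\[
 X_{x}=[U,X]+Q,\quad X(x+L)=e^{2\ii\theta}X(x),
\]
where $Q:=\frac14\left((\phi_{x}+\phi_{t})J+k^{-1}\phi JS\right)$ is the variation of $U$. Its solution is unique and holomorphic in $k$ away from the zeros of $\Delta^{2}-4\cos^{2}\theta$, and $X(-k)=JX(k)J^{-1}$. In the frame $\Psi:=(\psi^{+},\psi^{-})$, it is given by
\begin{equation}
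 (\Psi^{-1}X\Psi)_{ij}(x)=\frac{1}{e^{2\ii\theta}\rho^{2(i-j)}-1}\int_{x}^{x+L}(\Psi^{-1}Q\Psi)_{ij}\,dy,\quad i,j\in\{1,2\}.
\label{eq:X}
\end{equation}

At a zero $z$, choose $\rho$ with $\rho^{2}=e^{2\ii\theta}$ and put $\phi_{z}^{\pm}:=(\psi^{\pm})^{\top}\psi^{\pm}$. Only the entry $(1,2)$ in~\eqref{eq:X} has a pole there. Using~\eqref{eq:square}, one finds that the residue of $X$ is $-\frac z2c_{z}\,\psi^{+}(\psi^{+})^{\top}J$, where
\begin{equation}
 c_{z}:=\frac{\rho(z)}{4z\rho'(z)}\int_{0}^{L}\left(\phi_{t}\phi_{z}^{-}-\phi\,\partial_{t}\phi_{z}^{-}\right)dx.
\label{eq:coef}
\end{equation}
This number does not depend on $t$, because $\phi$ and $\phi_{z}^{-}$ solve~\eqref{eq:lin} and have reciprocal multipliers.

On the circles $|k|=(4\pi n+2\theta)/L$ with large $n$, the numbers $\rho^{\pm2}$ stay away from $1$ and $e^{\pm2\ii\theta}$ by~\eqref{eq:asymD}. Take $|\rho|\geq1$ there. Then $\Pi$ is bounded by~\eqref{eq:angle}. Moreover, \eqref{eq:bound} gives $|\psi^{+}(y)|\leq C|\rho||\psi^{+}(x)|$ and $|\psi^{-}(y)|\leq C|\psi^{-}(x)|$ for $x\leq y\leq x+L$. Hence, by~\eqref{eq:X}, $X$ is uniformly bounded on these circles.

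The differential equation for $X$ now shows that $[\sigma,X]\to0$ on the circles, as a distribution in $x$. So the even function $F(k):=-\tr(JX)$ tends to zero in the same sense. The matrix $e^{-uJ/2}\left(X-\frac12\phi J\right)e^{uJ/2}$ plays the role of $X$ for the dual wave, so $F\to\phi$ on the reciprocal circles. The residue theorem, applied to $F(k)/k$, yields
\begin{equation}
 \phi=\sum_{z}c_{z}\phi_{z}^{+},
\label{eq:complete}
\end{equation}
where one zero is taken from each pair $\pm z$.

For imaginary $z$, we may assume that $|\psi^{\pm}|=1$ for all $x$ and $t$. By~\eqref{eq:square}, the integral in~\eqref{eq:coef} equals $\int_{0}^{L}(\phi_{x}+\phi_{t})\phi_{z}^{-}dx+O(1/|z|)$. This is $O(1/|z|)$ by~\eqref{eq:asym} and an integration by parts. Since $|\rho'/\rho|\to L/4$, we get $c_{z}=O(|z|^{-2})$ as $z\to\infty$. By duality, $c_{z}=O(|z|^{2})$ as $z\to0$. The imaginary zeros therefore contribute to~\eqref{eq:complete} a function that is bounded on $\R^{2}$.

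There are finitely many real zeros. For them, $\psi^{-}$ is a multiple of $\overline{\psi^{+}}$, so $\phi_{z}^{+}$ is bounded by~\eqref{eq:angle}. The remaining zeros form $\varkappa(\theta)$ pairs $z,\bar z$ with $v(\bar z,\rho)=-v(z,\rho)\neq0$. Thus $\phi$ is bounded for $t\geq0$ if $c_{z}=0$ at the $\varkappa(\theta)$ zeros where $v>0$.

Suppose that $c_{z}\neq0$ at one of these zeros. Both $\phi_{z}^{-}$ and $\partial_{t}\phi_{z}^{-}$ decay exponentially. Multiply~\eqref{eq:coef} by a bump function of time supported in $[t,t+1]$ and integrate by parts. This shows that the supremum of $|\phi|$ over $\R\times[t,t+1]$ grows exponentially.

It remains to check that the functionals $c_{z}$ are linearly independent. For $\phi=\phi_{z}^{+}$, direct substitution gives
\[
 X=\frac z2\left(\frac{J\psi^{+}(\psi^{+})^{\top}}{k+z}-\frac{\psi^{+}(\psi^{+})^{\top}J}{k-z}\right),
\]
so $c_{z}=1$ and all the other coefficients vanish.
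\end{proof}

\begin{rem}
The mean number of unstable modes is the mass of the non-real spectrum:
\[
 \frac2\pi\int_{0}^{\pi/2}\varkappa(\theta)\,d\theta=\nu(\Sigma\setminus\R).
\]
By Theorem~\ref{thm:hankel}, it vanishes only for the vacuum and for the waves satisfying~\eqref{eq:positive}.
\end{rem}

For the nonlinear problem, we use the dressing transformation of Zakharov and Shabat~\cite{zs}. The idea of producing unstable orbits by such transformations at non-real double points comes from~\cite{efm90}. We give the formulas in our normalization, with a short verification.

\begin{lem}\label{lem:dress}
Let $\psi\neq0$ solve~\eqref{eq:lax} at a point $k=z$ of the open first quadrant. Put $y_{\pm}:=\psi_{1}\pm\ii\psi_{2}$, $\Xi:=z|y_{+}|^{2}-\bar z|y_{-}|^{2}$, and
\begin{gather*}
 \tau:=2\arg(-\ii\Xi)\in(-\pi,\pi),\qquad\eta:=(z^{2}-\bar z^{2})\,y_{+}\overline{y_{-}}\,/\,\overline{\Xi},\\
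 D(k):=k^{2}+k(\Re\eta+J\Im\eta)\sigma+|z|^{2}e^{\tau J}.
\end{gather*}
\begin{enumerate}[{\upshape i)}]
\item The function $\mathcal{D}(u,\psi):=u+2\tau$ solves~\eqref{eq:sg}, and its function $w$ is $w+2\Im\eta$. The matrix $D(k)$ maps solutions of the Lax pair of $u$ to solutions of the Lax pair of $\mathcal{D}(u,\psi)$.
\item If $\chi$ is a solution at $z$ independent of $\psi$, then $\mathcal{D}(\mathcal{D}(u,\psi),D(z)\chi)=u$.
\item The pair $(e^{2\ii\tau},\Im\eta)$ is a smooth function of the line $\C\psi$ that takes each value at most four times.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the matrices $k^{2}+k(a_{1}+a_{2}J)\sigma+a_{3}+a_{4}J$ with real $a_{i}$. In the coordinates $y_{\pm}$, the condition that such a matrix annihilate $\psi$ at $k=z$ is a linear system for $a_{1}+\ii a_{2}$ and $a_{3}+\ii a_{4}$. Its determinant is $\pm\overline{\Xi}\neq0$, and its solution is $D$.

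By symmetry, $\det D=(k^{2}-z^{2})(k^{2}-\bar z^{2})$, and at each of the four zeros the kernel of $D$ is spanned by a solution of~\eqref{eq:lax}. Hence $(D_{x}+DU)D^{-1}$ and $(D_{t}+DV)D^{-1}$ have poles only at $0$ and $\infty$. Expansion at these two points shows that they are the matrices $U$ and $V$ with $u+2\tau$ and $w+2\Im\eta$ in place of $u$ and $w$. Their compatibility gives (i).

The adjugate of $D$ has the same form as $D$ and annihilates $D(z)\chi\neq0$ at $k=z$. So (ii) follows from uniqueness.

For (iii), note that $e^{2\ii\tau}$ leaves at most two values of $\tau$, and that $\tau$ is strictly monotone in $|y_{+}/y_{-}|$. Once this modulus is fixed, $\Im\eta$ leaves at most two lines.
\end{proof}

We measure the distance between two states of period $NL$ by
\[
 d_{N}(u,\tilde u):=\left(\int_{0}^{NL}\left(|e^{\ii u}-e^{\ii\tilde u}|^{2}+|u_{x}-\tilde u_{x}|^{2}+|u_{t}-\tilde u_{t}|^{2}\right)dx\right)^{1/2},
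\]
and write $u(t)$ for the state of a wave at time $t$. Since a perturbation shifts the frequencies of a wave, stability is understood relative to the \emph{isospectral set} $\mathcal{I}(u)$. It consists of the states of period $L$ with the same discriminant as $u$.

\begin{thm}\label{thm:stab}
Let $u$ be a wave of period $L$ other than the vacuum.
\begin{enumerate}[{\upshape i)}]
\item Suppose that all the determinants $\det H_{n}^{(\ell)}$ are positive. Then, for every $N\in\N$ and $\varepsilon>0$, there is $\delta>0$ such that each wave $\tilde u$ of period $NL$ with $d_{N}(\tilde u(0),u(0))<\delta$ satisfies
\[
 d_{N}(\tilde u(t),\mathcal{I}(u))<\varepsilon\quad\mbox{for all } t\in\R.
\]
\item Suppose that one of the determinants is not positive. Then there are $\varepsilon,C>0$ and $N_{0}\in\N$ with the following property. For every $N\geq N_{0}$, there is a smooth family $u_{\delta}$ of waves of period $NL$ with $u_{0}=u$ such that, for each small $\delta>0$ and some $t\in(0,C\log(1/\delta)]$, the state $u_{\delta}(t)$ has $d_{N}$-distance at least $\varepsilon$ from every state of period $L$.
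\end{enumerate}
\end{thm}

\begin{proof}
Assume that (i) fails. Then there are waves $u_{n}$ of period $NL$ and times $t_{n}$ such that $u_{n}(0)\to u(0)$ and $d_{N}(u_{n}(t_{n}),\mathcal{I}(u))\geq\varepsilon$. The energies of $u_{n}$ tend to $N\mathcal{E}$. Passing to a subsequence, we may assume that $u_{n}(t_{n})$ converges to a state $\tilde u$ of period $NL$, uniformly in $e^{\ii u}$ and weakly in $u_{x}$ and $u_{t}$.

For each $k$, the transfer matrices are bounded in $H^{1}$, so they converge to the transfer matrix $\tilde T$ of $\tilde u$. Since discriminants are conserved, $\tilde M(x):=\tilde T(x+NL,x)$ has the same trace as $M^{N}$. Hence $\tilde u$ has energy $N\mathcal{E}$, and the convergence holds in $d_{N}$. We will reach a contradiction by showing that $\tilde u\in\mathcal{I}(u)$.

By the Cayley--Hamilton theorem, $M^{N}=aM-b$, where $b$ is a polynomial in $\Delta$ and
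\[
 a=\prod_{j=1}^{N-1}\left(\Delta-2\cos\frac{\pi j}{N}\right).
\]
By Theorem~\ref{thm:hankel} and Corollary~\ref{cor:real}, the zeros of $a$ are simple and lie on the axes. At such a zero $z$, one has $b=\pm1$ and $\tr\tilde M=-2b$. We claim that $\tilde M=-b$ there. For imaginary $z$, this holds because $\tilde M$ is unitary.

For real $z$, choose $z_{-}<z<z_{+}$ so that $|\tr M^{N}|<2$ on $[z_{-},z_{+}]\setminus\{z\}$. A matrix in ${\rm SL}(2,\R)$ with trace in $(-2,2)$ has non-zero off-diagonal entries. Applied to $M$, this shows that both off-diagonal entries of $M^{N}=aM-b$ have opposite signs at $z_{-}$ and $z_{+}$. For large $n$, the same is true for the monodromy matrix of $u_{n}$ at time zero. It remains true at all times, because the traces at $z_{\pm}$ stay in $(-2,2)$. It is therefore true for $\tilde M$. The off-diagonal entries of $\tilde M$ can vanish in $[z_{-},z_{+}]$ only at $z$, so both vanish there, and the claim follows.

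Consequently, $K(x):=(\tilde M(x)+b)/a$ is holomorphic in $k\in\C\setminus\{0\}$. It has eigenvalues $\rho^{\pm1}$ and satisfies $K_{x}=[\tilde U,K]$. Fix $x$ and put
\[
 Z(k):=\tilde T(x+L,x)K(x)^{-1}.
\]
By~\eqref{eq:asymD} and~\eqref{eq:dual}, $|a|$ is bounded below on the circles $|k|^{\pm1}=4\pi m/L$ with large $m\in\N$. So~\eqref{eq:bound} and the maximum principle show that $Z$ is of exponential type at $0$ and $\infty$. On the imaginary axis, $K$ is normal with unimodular eigenvalues, so $Z$ is unitary.

For $k\to+\infty$, take $\rho=e^{p}$ and let $\tilde\psi^{\pm}$ be the solutions of $\psi_{x}=\tilde U\psi$ with multipliers $\rho^{\pm N}$ over the period $NL$. By~\eqref{eq:asym}, their directions tend to the two coordinate axes. With $\tilde T=\tilde T(x+L,x)$, one has
\[
 Z\tilde\psi^{+}(x)=\rho^{-1}\tilde T\tilde\psi^{+}(x),\qquad Z^{-1}\tilde\psi^{-}(x+L)=\rho^{-1}\tilde T^{-1}\tilde\psi^{-}(x+L).
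\]
Here $\rho^{-1}\tilde T\to\diag(1,0)$ and $\rho^{-1}\tilde T^{-1}\to\diag(0,1)$. Hence $Z$ tends to the identity. The same argument for the dual state shows that $Z$ is bounded as $k\to0^{+}$. By symmetry, $Z$ is bounded on the whole real axis.

The Phragm\'en--Lindel\"of principle in the four quadrants and Liouville's theorem now show that $Z$ is the identity. Thus $\tilde T(x+L,x)=K(x)$ for all $x$. Differentiating, we get $\tilde U(x+L)=\tilde U(x)$. So $\tilde u$ has period $L$ and discriminant $\tr K=\Delta$. This proves (i).

In the situation of (ii), Theorem~\ref{thm:hankel} shows that $\Sigma\not\subset\R$. By Lemma~\ref{lem:rate}, $\Sigma$ contains a compact arc $\Gamma$ in the open first quadrant over which $|v|>\beta>0$. We may assume that $\Gamma$ is parametrized by $\Delta=2\cos\theta$, where $\theta$ runs over an interval containing no multiple of $\pi/12$. For every large $N\geq5$, this interval contains a multiple of $\pi/N$. Let $z\in\Gamma$ be the corresponding point, and choose $\rho=e^{\pm\ii\theta}$ with $v(z,\rho)>\beta$.

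The line $\C\psi^{+}$ is $L$-periodic, and so is the associated matrix $D$. Hence $u^{\flat}:=\mathcal{D}(u,\psi^{+})$ is a wave of period $L$ with discriminant $\Delta$. Its Bloch solutions at $z$ are $\chi^{-}:=D(z)\psi^{-}$, with multiplier $\rho^{-1}$, and a solution $\chi^{+}$ with multiplier $\rho$ and $\det(\chi^{+},\chi^{-})=1$. Define
\[
 u_{\delta}:=\mathcal{D}(u^{\flat},\chi^{-}+\delta\chi^{+}).
\]
These waves have period $NL$ because $\rho^{2N}=1$. They depend smoothly on $\delta$, and $u_{0}=u$ by Lemma~\ref{lem:dress}(ii).

Since $D(z)$ is bounded, one has $|\chi^{+}|/|\chi^{-}|\geq|\chi^{-}|^{-2}\geq e^{2\beta t}$ at $x=0$ for all large $t$. For small $\delta>0$, there is therefore a positive time $t\leq(2\beta)^{-1}\log(1/\delta)$ at which $\delta|\chi^{+}(0,t)|=|\chi^{-}(0,t)|$.

Fix this time and let $x\in[0,L]$. The vectors $\delta\chi^{+}(x)$ and $\chi^{-}(x)$ have comparable lengths by~\eqref{eq:bound}, and the angle between them is bounded below by~\eqref{eq:angle}. The constants depend only on $\Gamma$ and $L$. The line that defines $u_{\delta}$ at the point $x+jL$ is spanned by $\chi^{-}(x)+\delta\rho^{2j}\chi^{+}(x)$. By the choice of $\Gamma$, the five lines with $j=0,\dots,4$ are uniformly separated.

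By Lemma~\ref{lem:dress}(iii) and compactness, the five corresponding values of $(e^{2\ii\tau},\Im\eta)$ form a set whose diameter is bounded below. As $u^{\flat}$ has period $L$, the same holds for the values of $(e^{\ii u_{\delta}},\partial_{x}u_{\delta}+\partial_{t}u_{\delta})$ at the points $x+jL$. For a state of period $L$, these five values coincide. Integration over $x\in[0,L]$ gives the lower bound in (ii).
\end{proof}

Combined with Corollary~\ref{cor:real}, the theorem gives several classes of unstable waves at once.

\begin{cor}
A wave other than the vacuum is unstable in the sense of Theorem~\ref{thm:stab}(ii) in each of the following cases.
\begin{enumerate}[{\upshape i)}]
\item It is not finite-gap.
\item Its energy per period is at most $8$, or its charge is even and its energy per period is at most $16$.
\item One of its integrals $s_{j}$ is not positive.
\end{enumerate}
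\end{cor}

\begin{rem}
The stable class is not empty. For a travelling wave, the squared Bloch solutions over $\Sigma$ are spatially bounded, separated solutions of~\eqref{eq:lin} with growth rate $2v$. The subluminal rotational waves are spectrally stable~\cite{jmmp}, so $v=0$ over $\Sigma$, and their Lax spectrum is real by Lemma~\ref{lem:rate}. Theorem~\ref{thm:stab}(i) therefore applies to them. Our results concern waves that are periodic in $x$. We make no claim about quasi-periodic waves, or about nonlinear stability under localized perturbations.
\end{rem}

\begin{thebibliography}{99}

\bibitem{akns} M.~J. Ablowitz, D.~J. Kaup, A.~C. Newell, and H. Segur, The inverse scattering transform -- Fourier analysis for nonlinear problems, \emph{Stud. Appl. Math.} 53 (1974), 249--315.

\bibitem{dms} B. Deconinck, P. McGill, and B.~L. Segal, The stability spectrum for elliptic solutions to the sine-Gordon equation, \emph{Physica D} 360 (2017), 17--35.

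\bibitem{efm84} N. Ercolani, M.~G. Forest, and D.~W. McLaughlin, Modulational stability of two-phase sine-Gordon wavetrains, \emph{Stud. Appl. Math.} 71 (1984), 91--101.

\bibitem{efm90} N. Ercolani, M.~G. Forest, and D.~W. McLaughlin, Geometry of the modulational instability III. Homoclinic orbits for the periodic sine-Gordon equation, \emph{Physica D} 43 (1990), 349--384.

\bibitem{ft} L.~D. Faddeev and L.~A. Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons}, Springer, Berlin, 1987.

\bibitem{fm82} M.~G. Forest and D.~W. McLaughlin, Spectral theory for the periodic sine-Gordon equation: a concrete viewpoint, \emph{J. Math. Phys.} 23 (1982), 1248--1277.

\bibitem{fm83} M.~G. Forest and D.~W. McLaughlin, Modulations of sinh-Gordon and sine-Gordon wavetrains, \emph{Stud. Appl. Math.} 68 (1983), 11--59.

\bibitem{grommer} J. Grommer, Ganze transzendente Funktionen mit lauter reellen Nullstellen, \emph{J. Reine Angew. Math.} 144 (1914), 114--166.

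\bibitem{jmmp} C.~K.~R.~T. Jones, R. Marangell, P.~D. Miller, and R.~G. Plaza, On the stability analysis of periodic sine-Gordon traveling waves, \emph{Physica D} 251 (2013), 63--74.

\bibitem{kaup} D.~J. Kaup, Closure of the squared Zakharov--Shabat eigenstates, \emph{J. Math. Anal. Appl.} 54 (1976), 849--864.

\bibitem{krichever} I.~M. Krichever, Spectral theory of two-dimensional periodic operators and its applications, \emph{Russian Math. Surveys} 44:2 (1989), 145--225.

\bibitem{mo} V.~A. Marchenko and I.~V. Ostrovskii, A characterization of the spectrum of Hill's operator, \emph{Math. USSR-Sb.} 26 (1975), 493--554.

\bibitem{scott} A.~C. Scott, Waveform stability on a nonlinear Klein--Gordon equation, \emph{Proc. IEEE} 57 (1969), 1338--1339.

\bibitem{st} J.~A. Shohat and J.~D. Tamarkin, \emph{The Problem of Moments}, Amer. Math. Soc., New York, 1943.

\bibitem{thouless} D.~J. Thouless, A relation between the density of states and range of localization for one dimensional random systems, \emph{J. Phys. C} 5 (1972), 77--81.

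\bibitem{ud} J. Upsal and B. Deconinck, Real Lax spectrum implies spectral stability, \emph{Stud. Appl. Math.} 145 (2020), 765--790.

\bibitem{zs} V.~E. Zakharov and A.~B. Shabat, Integration of nonlinear equations of mathematical physics by the method of inverse scattering II, \emph{Funct. Anal. Appl.} 13 (1979), 166--174.

\end{thebibliography}

\end{document}
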